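# Locking states of pairwise-coupled, identical relaxation oscillators based on metal-insulator transition devices: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairs of relaxation oscillators made from metal-insulator transition (MIT) devices are building blocks for phase-based computing. For two symmetric oscillators joined by a parallel RC element, Parihar, Shukla, Datta and Raychowdhury proved a sufficient condition for anti-phase locking and found a bistable region numerically. This paper determines the global dynamics of their model for every coupling resistance, coupling capacitance and hysteresis width. We obtain a closed-form necessary and sufficient condition for global anti-phase locking. We prove that, up to exchanging the oscillators, there are at most two periodic orbits besides the in-phase and anti-phase ones, and that this bound is attained. The oscillatory regime has four regions, one more than previously reported. In the additional region, in-phase locking coexists with a stable orbit whose phase lag lies strictly between π/2 and π. This region exists for every hysteresis width, and it can be reached with purely resistive coupling. Strong resistive coupling, which permits oscillation death, is also treated.

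> **A circuit that stores information in a phase difference is useful only if all of its locked states are known. Here we list them for the basic symmetric pair of MIT oscillators, with no assumption of weak coupling. The list contains a stable state that is neither in-phase nor anti-phase, and whose lag is set continuously by the coupling element.**

## I. Introduction

Coupled vanadium dioxide oscillators have been proposed for image processing [2], graph coloring [3] and associative memory [4]. These applications rely on knowing which phase relations a coupled pair can sustain. Coupled hysteretic relaxation oscillators were studied earlier by Saito [5]. For MIT devices, Parihar et al. [1] introduced a piecewise linear model and analyzed its symmetric D-D configuration, in which each oscillator consists of two matched devices in series.

In the notation of Section II, Proposition 1 of [1] shows that anti-phase locking is the only stable state when $\beta>\alpha>d/v_l$. Outside this range, [1] reports three numerically observed behaviors: anti-phase locking, in-phase locking, and coexistence of the two. The later review [2] gives the same picture. General methods for piecewise linear networks decide the local stability of a given orbit [6], but do not count orbits. Sharp limit cycle counts for planar piecewise linear systems [7] concern a single switching line without hysteresis. Stable intermediate phase lags are known in other oscillator models [8, 9]. To our knowledge, neither such a state nor a global classification has been established for this circuit.

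We give that classification in Propositions 4 and 5. The model and its symmetry reduction are taken from [1], and describing orbits by their switching times is classical in relay theory [10]. The new ingredient is a curvature comparison, Proposition 3, which bounds the number of orbits. All results are analytical. The decimals quoted are evaluations of closed formulas.

## II. Circuit Model and Representation

Let $c$ be the capacitance at each output node and $g$ the metallic conductance of each device. Let $c_c$ and $g_c$ be the coupling capacitance and conductance. With voltages normalized to the supply, the model of [1] is

$$c\,v_i'+c_c(v_i'-v_j')=g\left(\tfrac{1+s_i}{2}-v_i\right)-g_c(v_i-v_j),\qquad \{i,j\}=\{1,2\}.$$

The state $s_i$ changes from $+1$ to $-1$ when $v_i$ rises to $v_h$, and changes back when $v_i$ falls to $v_l$. The thresholds satisfy $0<v_l<v_h$ and $v_l+v_h=1$. Put

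$$\alpha=\frac{c}{c_c},\quad \beta=\frac{g}{g_c},\quad a=\frac{\alpha}{\alpha+2},\quad b=\frac{\beta}{\beta+2},\quad d=v_h-v_l,\quad r=\frac ab,\quad w=\frac db .$$

Thus $a,b\in(0,1]$. Purely resistive coupling is $a=1$ and purely capacitive coupling is $b=1$. We exclude the uncoupled case $a=b=1$.

Let $u_i=2v_i-1$, so that the thresholds are $\pm d$. With $p=(u_1+u_2)/2$, $q=(u_1-u_2)/2$ and time unit $c/g$,

$$p'=\frac{s_1+s_2}{2}-p,\qquad q'=r\left(b\,\frac{s_1-s_2}{2}-q\right).\tag{1}$$

Initial states have arbitrary $s_i$ and $|u_i|<d$.

We call a time interval *aligned* if $s_1=s_2$ and *opposed* otherwise. The in-phase orbit is aligned with $q\equiv0$. The anti-phase orbit is opposed with $p\equiv0$, and it exists exactly when $b>d$. This inequality is the oscillation condition of [1]. The case $b\le d$ is treated in Section V.

## III. Phase Space, Flows and the Return Map

System (1) is invariant under exchanging the oscillators and under $(u,s)\mapsto(-u,-s)$. Our Poincaré coordinate is the value $x=|q|$ at the start of an aligned interval. Every trajectory other than the two symmetric orbits either stops switching or reaches this section with $0<x<d$. If $b>d$, switching never stops.

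By symmetry, take $s=(+,+)$, $p=x-d$ and $q=x$. Then $u_1>u_2$ and

$$u_1(t)-d=(1-d)-(1+d-x)e^{-t}+xe^{-rt}.$$

By Rolle's theorem, a nontrivial combination of three real exponentials has at most two zeros, counted with multiplicity. The expression above is negative at $t=0$ and positive for large $t$. It therefore has one positive zero $2\theta$, which is simple. At that time $q=y$ and $p=d-y$, where

$$y=xe^{-2r\theta},\qquad 1-d+y=(1+d-x)e^{-2\theta}.\tag{2}$$

Since $u_1(t)$ increases with $x$, the time $\theta$ decreases with $x$, and $y$ increases.

An opposed interval with $s=(-,+)$ follows. During it $p>0$, so oscillator 2 switches first, if either does. Restarting the clock,

$$G(t):=u_2(t)-d=(b-d)+(d-y)e^{-t}-(b+y)e^{-rt}.$$

If $t_*$ is the first positive zero of $G$, the return map is

$$f(x)=d-(d-y)e^{-t_*}.$$

Define $\tau>0$ by $d-x=(d-y)e^{-2\tau}$. Then $f(x)-x$ has the sign of $t_*-2\tau$.

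Throughout, write

$$h=\theta+\tau,\quad \sigma=r\theta+\tau,\quad P=\coth\theta,\quad P_r=\coth r\theta,\quad Q=\coth\tau,\quad Q_r=\coth r\tau,$$

and define

$$\mathcal D=\frac{Q+P_r}{1+PQ}=\frac{\sinh\sigma\,\sinh\theta}{\cosh h\,\sinh r\theta},\qquad \mathcal W=\frac{Q+P_r}{1+P_rQ_r}=\frac{\sinh\sigma\,\sinh r\tau}{\cosh rh\,\sinh\tau},\qquad \mathcal B=\frac{\mathcal D}{\mathcal W}.$$

These functions extend analytically to $\theta=0$ and $\tau=0$.

***Proposition 1: The return map in terms of switching times.***

(a) The map $x\mapsto(\theta,\tau)$ is a bijection from $(0,d)$ onto the curve $\{\theta,\tau>0:\mathcal D=d\}$.

(b) $G(2\tau)=(1-e^{-2r\tau})(b-\mathcal B)$.

(c) If $b>d$, then $f$ is a continuous increasing map of $(0,d)$ into itself. The difference $f(x)-x$ has the sign of $\mathcal B-b$, which is the sign of $w-\mathcal W$.

*Proof.* (a) Equation (2) and the definition of $\tau$ give

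$$P_r=\frac{x+y}{x-y},\qquad P=\frac{2-x+y}{2d-x-y},\qquad Q=\frac{2d-x-y}{x-y}.$$

Hence $1+PQ=2/(x-y)$ and $\mathcal D=d$. Conversely, given a point of the curve, put $x=(P_r+1)/(1+PQ)$ and $y=(P_r-1)/(1+PQ)$. These satisfy $0<y<x<d$, equation (2) and the definition of $\tau$.

(b) We have $G(2\tau)=b-x-(b+y)e^{-2r\tau}$ and $2\mathcal B=(x-y)+(x+y)Q_r$. The identity follows.

(c) Here $G(0)<0<G(\infty)$, so $G$ has one positive zero, which is simple. As $G$ decreases with $y$, both $t_*$ and $f$ increase with $x$. Finally, $t_*>2\tau$ exactly when $G(2\tau)<0$. ∎

For $b>d$, the iterates $x_n$ are therefore monotone and converge.

- If $x_n\to0$, then $q\to0$ and the opposed intervals shrink to zero. The trajectory approaches the in-phase orbit.
- If $x_n\to d$, then $\theta\to0$, because $u_1'(0)\to1-rd=1-aw>0$. The trajectory approaches the anti-phase orbit.
- Otherwise the limit is an interior fixed point. It represents a mirror pair of *asymmetric orbits*, with period $4h$ and phase lag $\pi\tau/h$.

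We call an orbit attracting or repelling according to its behavior under $f$.

## IV. Symmetric D-D Coupled Oscillator Dynamics

By Proposition 1, asymmetric orbits correspond to intersections of the curves $\mathcal D=d$ and $\mathcal W=w$. If $r\le1$, then $\mathcal B=(1+P_rQ_r)/(1+PQ)\ge1$, and there are none. We therefore study $r>1$, and put $\rho=r-1$.

### A. Tangencies of the level curves

Define $\lambda(z)=(r\coth rz-\coth z)/\rho$, with $\lambda(0)=0$.

***Proposition 2: An auxiliary inequality.*** *The function $\lambda$ increases from $0$ to $1$ on $[0,\infty)$ and satisfies*

$$\lambda'=r+1-2\lambda\coth z-\rho\lambda^2.\tag{3}$$

*If $1<r<2$, then*

$$\Omega(z):=1-\frac{2(1-\lambda\coth z)}{1-\lambda^2}\ \le\ \Omega_0:=\frac{1+2\rho}{3}<1.\tag{4}$$

*In particular, $\lambda(z)<\tanh z$ for $z>0$ in this range of $r$.*

*Proof.* We have $\rho\lambda'=\sinh^{-2}z-r^2\sinh^{-2}rz>0$. Substituting $r\coth rz=\coth z+\rho\lambda$ gives (3).

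Write $\lambda=\tanh\zeta$. Then $\Omega=\sinh(2\zeta-z)/\sinh z$, and (3) becomes $\zeta'=r-\Omega$. Since $\lambda'(0)=(r+1)/3$, we have $\Omega(0^+)=\Omega_0$. Differentiation gives

$$\Omega'\sinh z=(3\Omega_0-2\Omega)\sqrt{1+\Omega^2\sinh^2z}-\Omega\cosh z .$$

The right side is negative whenever $\Omega_0<\Omega<1$. Hence $\Omega$ cannot rise above $\Omega_0$. ∎

For $\theta\ge0$ and $\tau>0$, set

$$K=\coth\sigma,\quad H=\tanh h,\quad R=\tanh rh,\quad \lambda_1=\lambda(\theta),\quad \lambda_2=\lambda(\tau).$$

Note that $H<R<1<K\le1/H$. The logarithmic derivatives are

$$\partial_\theta\ln\mathcal D=rK-H-\rho\lambda_1>0,\qquad \partial_\tau\ln\mathcal D=K-H>0,$$

$$\partial_\theta\ln\mathcal W=r(K-R)>0,\qquad \partial_\tau\ln\mathcal W=\delta:=K-rR+\rho\lambda_2 .$$

Since $\lambda_2\le\lambda(h)$, we also have

$$\gamma:=\partial_\tau\ln\mathcal B=rR-H-\rho\lambda_2\ \ge\ \gamma_0(h):=\frac{2}{\sinh2h}-\frac{2r}{\sinh 2rh}>0 .$$

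A level curve of $\mathcal D$ has slope $d\tau/d\theta=-m$, where

$$m=1+\rho\,\frac{K-\lambda_1}{K-H}.$$

The derivative of $\ln\mathcal W$ with respect to $\theta$ along that curve is

$$J=r(K-R)-m\delta=\rho\left[\lambda_1-\lambda_2+\gamma\,\frac{K-\lambda_1}{K-H}\right].\tag{5}$$

Along a level curve of $\mathcal W$, correspondingly,

$$\frac{d\ln\mathcal D}{d\tau}=\frac{K-H}{r(K-R)}\,J.\tag{6}$$

Finally, let $n=1+2\rho$ and

$$\chi(z)=\sinh nz-(1+2\rho\cosh^2z)\sinh z .$$

***Proposition 3: Location and type of tangencies.***

(a) At $\theta=0$, $J$ has the sign of $\chi(\tau)$. At any point with $J\le0$, we have $\tau>\theta$ and $\chi(h)\le0$.

(b) On $(0,\infty)$, $\chi<0$ if $r\le3/2$, and $\chi>0$ if $r\ge2$. For $3/2<r<2$, it changes sign once, from positive to negative, at a point $\tau^*(r)$.

(c) If $J=0$ and $\mathcal W\le1$ at a point, then $\mathcal D$, restricted to the level curve of $\mathcal W$ through that point, has a nondegenerate maximum there.

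*Proof.* (a) At the point $(0,h)$, direct evaluation gives $\delta=r/(\sinh rh\cosh rh)$, $m=1+\rho\cosh^2h$, and

$$\frac{r(K-R)}{\delta}=F(h):=\frac12\left(1+\frac{\sinh nh}{\sinh h}\right).\tag{7}$$

Thus $J(0,h)=\delta\,\chi(h)/(2\sinh h)$.

At a general point, (5) shows that $J\le0$ is equivalent to

$$\gamma\le\frac{(\lambda_2-\lambda_1)(K-H)}{K-\lambda_1}.\tag{8}$$

This forces $\tau>\theta$. It also gives

$$\gamma_0(h)\le\gamma\le\lambda_2(1-H/K)\le\lambda(h)(1-H^2).$$

The inequality between the outer terms is (8) at $(0,h)$. Hence $\chi(h)\le0$.

(b) For odd $j$, the coefficient of $z^j/j!$ in $\chi$ is $c_j=n^j-1-\frac\rho2(3^j+1)$. In particular,

$$c_1=0,\qquad c_3=4\rho(2\rho-1)(\rho+2).$$

If $\rho\ge1$, convexity in $\rho$ gives $n^j-1\ge\rho(3^j-1)$, so $c_j>0$ for $j\ge3$.

If $\rho<1$, regard $c_j$ as a function of real $j$. It has at most two zeros and is negative for large $|j|$. For $\rho\le1/2$, all coefficients are therefore nonpositive. For $1/2<\rho<1$, they change sign exactly once, from positive to negative. In that case $\chi(z)/z^{j_0}$ is strictly decreasing, where $j_0>3$ is the second zero of $c_j$. It is positive for small $z$ and negative for large $z$.

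(c) By (a) and (b), $r<2$, so Proposition 2 applies. Since $J=0$, we have $\delta>0$. Both level curves are thus graphs $\tau(\theta)$, with common slope $-m$. Put

$$A=m-r=\rho\,\frac{H-\lambda_1}{K-H}>0,\qquad \varepsilon=1-\rho .$$

Along either curve, $\sigma'=-A$ and $h'=1-m$ at the given point. Let $C_D$ and $C_W$ be the values of $\tau''/(2mA)$ for the two curves. We prove that

$$C_W\le\Omega_0<C_D.\tag{9}$$

At $\theta=0$, the product $\lambda_1P$ below means its limit $(r+1)/3$.

*Step 1: $C_W\le\Omega_0$.* Differentiating $\ln\mathcal W$ once and twice along its level curve, and using $r(m-1)=A+\rho m$, gives

$$(A+\rho m)R=AK+\rho m\lambda_2,$$

$$\delta\tau''=A^2(K^2-1)+(A+\rho m)^2(1-R^2)-\rho m^2\lambda'(\tau).$$

Insert the first relation and (3) into the second:

$$\delta\tau''=2\rho m\left[A\lambda_2(Q-K)-r(1-\lambda_2Q)\right].$$

The first relation and $m\delta=r(K-R)$ also give $A\delta=\rho r(R-\lambda_2)$. Therefore

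$$C_W=\frac{\rho\lambda_2(Q-K)}{\delta}-\frac{1-\lambda_2Q}{R-\lambda_2}.\tag{10}$$

Let $X=\tanh r\theta$. The addition formulas give

$$\mathcal W=\frac{1+QX}{X+Q_r},\qquad Q-K=\frac{X(Q^2-1)}{1+QX},\qquad \delta+Q-K=\frac{r(Q_r^2-1)}{X+Q_r}.$$

The hypothesis $\mathcal W\le1$ says that $X(Q-1)\le Q_r-1$. Hence

$$(Q_r-1)(1+QX)-X(Q-1)(X+Q_r)=(1+X)\left[(Q_r-1)-X(Q-1)\right]\ge0 .$$

This is the inequality $\delta+Q-K\ge r(Q-K)(Q_r+1)/(Q+1)$. As $rQ_r=Q+\rho\lambda_2$, it becomes

$$\delta\ge(Q-K)\,\frac{\rho(1+\lambda_2)}{Q+1}.$$

Now use $\lambda_2<R<1$ and $\lambda_2Q<1$ in (10):

$$C_W\le\frac{\lambda_2(Q+1)}{1+\lambda_2}-\frac{1-\lambda_2Q}{1-\lambda_2}=\Omega(\tau)\le\Omega_0 .$$

*Step 2: an estimate for $C_D$.* Differentiating $\ln\mathcal D$ in the same way gives $(A+\rho)H=AK+\rho\lambda_1$ and

$$\begin{aligned}(K-H)\tau''&=A^2(K^2-1)+(A+\rho)^2(1-H^2)+\rho\lambda'(\theta)\\&=2\rho\left[m-\lambda_1P-\lambda_1(m-1)H\right].\end{aligned}$$

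Since $A(K-H)=\rho(H-\lambda_1)$, this yields

$$m(1-C_D)=\frac{\lambda_1(P-H)-m(1+\lambda_1)(1-H)}{H-\lambda_1}.$$

Put $\nu=(1-H)/(H-\lambda_1)>0$ and $\kappa=(2+\rho)/3<1$. Inequality (4) gives

$$\lambda_1(P-H)\le\kappa(1-\lambda_1^2)-\lambda_1(H-\lambda_1).$$

Consequently,

$$m(1-C_D)\le1+(1+\lambda_1)\left[\kappa(1+\nu)-m\nu-1\right]\le\kappa(1+\nu)-m\nu,\tag{11}$$

where the last step holds because the bracket is negative. Also, $K\le1/H$ and $H\ge1/(1+\nu)$, so

$$m\ge r+\frac{\rho H}{(1+H)\nu}\ge r+\frac{\rho}{\nu(2+\nu)}.\tag{12}$$

As $1-\Omega_0=2\varepsilon/3$, it remains to show that the right side of (11) is less than $2\varepsilon m/3$.

*Step 3: the case $\rho\le3/4$.* Use (12), and then $1/(2+\nu)\ge1/2-\nu/4$:

$$\begin{aligned}m(2\varepsilon+3\nu)-3\kappa(1+\nu)&\ge-\rho-2\rho^2+(1+2\rho)\nu+\frac{\rho\varepsilon}{\nu}+\frac{\rho(2+\rho)}{2+\nu}\\&\ge-\tfrac32\rho^2+\nu+\frac{\rho\varepsilon}{\nu}\ \ge\ 2\sqrt{\rho\varepsilon}-\tfrac32\rho^2 .\end{aligned}$$

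This is positive, since $16(1-\rho)>9\rho^3$ for $\rho\le3/4$.

*Step 4: the case $3/4<\rho<1$.* By (12), the right side of (11) is at most

$$\kappa-(r-\kappa)\nu-\frac{\rho}{2+\nu}\le\kappa-\frac\rho2=\frac{4-\rho}{6}.$$

It therefore suffices to prove that $m>(4-\rho)/(4\varepsilon)$. From $J=0$,

$$m-1=\frac{\rho(K-\lambda_2)}{K-rR+\rho\lambda_2}.$$

This quotient decreases when $\lambda_2$ is raised to $\lambda(h)$. It decreases again when $K$ is then raised to $\coth h$, because $\lambda(h)<R$. By (7), the resulting value is $F(h)-1$. Hence $m\ge F(h)$.

Let $Z=\cosh^2h>1$. Since $n\ge2$, we have $(1+H)^n-(1-H)^n\ge2nH$, which says that $\sinh nh/\sinh h\ge nZ^\rho$. Thus $\chi(h)\le0$ implies

$$\psi(Z):=1+2\rho Z-nZ^\rho\ge0 .$$

The function $\psi$ is convex, and $\psi(1)=0$. Put $Z_1=3/(4\varepsilon)>1$. Since $(4\varepsilon/3)^\varepsilon\ge e^{-3/(4e)}>3/4$ and $\varepsilon<1/4$,

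$$\frac{\psi(Z_1)}{Z_1}=2-\frac{2\varepsilon}3-(3-2\varepsilon)\left(\frac{4\varepsilon}{3}\right)^{\varepsilon}<\frac{5\varepsilon}{6}-\frac14<0 .$$

So $\psi<0$ on $(1,Z_1]$, which forces $Z>Z_1$. It follows that

$$m\ge\frac{1+nZ^\rho}{2}>\frac{1+nZ_1^\rho}{2}>1+\rho Z_1=\frac{4-\rho}{4\varepsilon}.$$

This proves (9). Along the level curve of $\mathcal W$, we conclude that

$$\frac{d^2\ln\mathcal D}{d\theta^2}=2mA(K-H)(C_W-C_D)<0. \qquad ∎$$

### B. Classification of the locked states

For $r>1$ and $0<w<1$, the curve $\mathcal W=w$ is the graph $\theta=\theta_w(\tau)$ given by

$$\tanh r\theta_w=\frac{w\coth r\tau-1}{\coth\tau-w},\qquad 0<\tau\le\tau_\pi:=\frac{\operatorname{artanh}w}{r}.\tag{13}$$

Let $D(\tau)=\mathcal D(\theta_w(\tau),\tau)$, and let $D_{\max}$ be its maximum on $[0,\tau_\pi]$. The endpoint values are

$$D_0=\tanh\left(\frac1r\operatorname{artanh}\frac wr\right),\qquad D_\pi=\frac1r\tanh\left(\frac1r\operatorname{artanh}w\right).$$

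***Proposition 4: Global classification.*** *Let $b>d$. If $r\le1$, the system behaves as in region I below. If $r>1$, then $D_0<D_\pi\le D_{\max}$, and the dynamics are as follows. Asymmetric orbits are counted up to exchange of the oscillators.*

| Region | Condition | In-phase | Anti-phase | Asymmetric orbits |
|---|---|---|---|---|
| I | $d\le D_0$ | repelling | attracting | none |
| II | $D_0<d\le D_\pi$ and $d<D_{\max}$ | attracting | attracting | one, repelling |
| III | $D_\pi<d<D_{\max}$ | attracting | repelling | one repelling, one attracting |
| IV | $d>D_{\max}$, or $d=D_{\max}=D_\pi$ | attracting | repelling | none |

*Every trajectory not on a repelling orbit converges to an attracting one. In regions II and III, the repelling asymmetric orbit separates the basins. The attracting asymmetric orbit has phase lag strictly between $\pi/2$ and $\pi$.*

*In the remaining case $d=D_{\max}>D_\pi$, the two asymmetric orbits merge into one semistable orbit.*

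*Finally, $D_{\max}>D_\pi$ holds exactly when $r\le3/2$, or when $3/2<r<2$ and $\tau_\pi>\tau^*(r)$.*

*Proof.* If $r\le1$, then $\mathcal B\ge1\ge b$. Equality throughout would require $a=b=1$. Hence $f(x)>x$ for all $x$.

Let $r>1$. The ratio $\tanh z/\tanh rz$ has logarithmic derivative $\gamma_0(z)>0$. So $\varphi(s)=\tanh(r^{-1}\operatorname{artanh}s)$ has $\varphi(s)/s$ strictly increasing, and

$$D_0=\varphi(w/r)<\varphi(w)/r=D_\pi .$$

Near $\tau=0$ we have $\theta_w>\tau$, so $D'>0$ there by (6) and Proposition 3(a). By Proposition 3(c), every zero of $D'$ in $(0,\tau_\pi]$ is a nondegenerate maximum. There is therefore at most one such zero.

The derivative $D'(\tau_\pi)$ has the sign of $\chi(\tau_\pi)$. If this is nonnegative, $D$ is strictly increasing. Otherwise $D$ rises to one interior maximum and then falls. With Proposition 3(b), this proves the last assertion.

Both partial derivatives of $\mathcal D$ are positive, with $\mathcal D(0,\tau)=r^{-1}\tanh\tau$ and $\mathcal D(\infty,\tau)=1$. By Proposition 1(a), $\tau(x)$ therefore increases from $0$ to $\operatorname{artanh}(rd)$ as $x$ runs through $(0,d)$. This range contains every zero of $D-d$ in $(0,\tau_\pi)$. It contains $\tau_\pi$ exactly when $d>D_\pi$.

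Since $\mathcal D$ and $\mathcal W$ both increase with $\theta$, Proposition 1(c) gives

$$\operatorname{sign}\big(f(x)-x\big)=\operatorname{sign}\big(D(\tau(x))-d\big)\qquad\text{when }\tau(x)<\tau_\pi .$$

When $\tau(x)\ge\tau_\pi$, we have $\mathcal W>\tanh r\tau\ge w$, so $f(x)<x$.

The successive signs of $f(x)-x$ in regions I to IV are thus

$$(+),\qquad(-,+),\qquad(-,+,-),\qquad(-).$$

In the remaining case the sign is negative except at one zero. The convergence statements follow because $f$ is continuous and increasing.

At the attracting interior fixed point, $D'<0$. Hence $J<0$, and Proposition 3(a) gives $\tau>\theta$. The lag $\pi\tau/(\theta+\tau)$ therefore lies in $(\pi/2,\pi)$. ∎

### C. Capacitive coupling, resistive coupling and bistability

**The exact anti-phase condition.** Let $b>d$. Rewriting $d\le D_0$, and including the case $r\le1$, shows that the anti-phase orbit attracts every trajectory other than the in-phase orbit *if and only if*

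$$a\le d\qquad\text{or}\qquad b\ge a\,\frac{\operatorname{artanh}d}{\operatorname{artanh}(d/a)}.\tag{14}$$

The sufficient condition of [1] is $b>a>d$. The bound in (14) is at most $a^2$. So, under the oscillation condition, $\beta\ge\alpha^2/(2\alpha+2)$ already suffices, and no lower bound on $\alpha$ is needed.

The bistable example of [1] has $\alpha=13.1$, $\beta=3.6$ and $d=0.6$. It gives $D_0\approx0.56$ and $D_\pi\approx0.63$, so it lies in region II, in agreement with the waveforms shown there.

**Weak coupling.** Fix $d=\tanh\ell$, and let $\alpha,\beta\to\infty$ with $\beta/\alpha\to\mu\in[0,1)$. Then $\rho\to0^+$ and $(1-b)/\rho\to1/(1-\mu)$. The curve $\mathcal D=d$ stays bounded and tends to the segment $\theta+\tau=\ell$. Uniformly along the curve,

$$\mathcal B=1-\rho N+O(\rho^2),\qquad N=\theta\coth\theta+\tau\coth\tau-h\tanh h .$$

On the segment, $N$ is symmetric and strictly convex. Its values at the midpoint and at the ends are

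$$N_{\min}=\frac{\ell\coth(\ell/2)}{\cosh\ell},\qquad N_{\max}=1+\frac{2\ell}{\sinh2\ell}.$$

Apply Proposition 1(c) and the sign patterns above. For sufficiently weak coupling, the system lies in

- region I if $1/(1-\mu)>N_{\max}$,
- region III if $N_{\min}<1/(1-\mu)<N_{\max}$,
- region IV if $1/(1-\mu)<N_{\min}$.

Since $N_{\max}>1$, region III occurs for every $d$. This shows that the bound of two asymmetric orbits is attained. For the thresholds $v_l=0.2$ and $v_h=0.8$ used in [1],

$$N_{\min}=\tfrac{12}5\ln2,\qquad N_{\max}=1+\tfrac{16}{15}\ln2,$$

and the window is approximately $0.399<\beta/\alpha<0.425$. In the same limit, region II shrinks to a single value of $\beta/\alpha$. At weak coupling, therefore, robust bistability is between in-phase locking and an intermediate lag.

**Purely resistive coupling.** If $a=1$, then $d=w/r>D_\pi$. The in-phase orbit attracts and the anti-phase orbit repels, as stated in [1]. However, in-phase locking need not be global. For $d=12/13$,

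$$N_{\min}=\tfrac{15}{26}\ln5<1 .$$

Taking $\mu=0$ above, every sufficiently weak resistor then places the pair in region III.

## V. Strong Resistive Coupling and Oscillation Death

When $b\le d$, the opposed flows have equilibria $(p,q)=(0,\pm b)$ in the closed region of operation, and there is no anti-phase orbit.

***Proposition 5: Dynamics when the oscillation condition fails.*** *Let $b\le d$. Up to exchange, there is at most one asymmetric periodic orbit, and it is repelling. If $b<d$, every other trajectory either converges to the in-phase orbit, or stops switching and converges to an equilibrium. If $b=d$, the only further possibility is $x_n\to d$.*

*Proof.* If $r\le1$, then $G(t)\le(b-d)(1-e^{-t})-2ye^{-t}<0$. Every trajectory off the in-phase orbit then stops switching. So let $r>1$.

We first show that $J>0$ wherever $\mathcal W\ge1$ and $\mathcal B\le1/r$. Suppose instead that $J\le0$ at such a point. Then $r<2$ and $\theta<\tau$. Decrease $\theta$ to zero while keeping $h$ fixed.

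Along this path, $\lambda_1$ and $\gamma$ decrease, while $\lambda_2$ and $K$ increase. Since $\lambda_1<H$, inequality (8) persists. The function $\mathcal B$ decreases, because $(\partial_\theta-\partial_\tau)\ln\mathcal B=\rho(\lambda_2-\lambda_1)>0$. At $\theta=0$ we have $\mathcal W=\tanh rh<1$. The path therefore contains a point with

$$\mathcal W=1,\qquad J\le0,\qquad \mathcal D=\mathcal B\le1/r .$$

The curve $\mathcal W=1$ is given by (13) for all $\tau>0$, and $\mathcal D\to1/r$ along it as $\tau\to\infty$. By (6) and Proposition 3(c), $\mathcal D$ is strictly decreasing on this curve beyond the point just found. Hence $\mathcal D>1/r$ at that point, a contradiction.

Along $\mathcal D=d$, we have $d\ln\mathcal B/d\theta=-J$, and $\theta$ decreases with $x$. Wherever $\mathcal B=b$, we have $\mathcal W=w\ge1$ and $\mathcal B=a/r\le1/r$. So $\mathcal B$ crosses $b$ at most once as $x$ increases, and it crosses upward. By Proposition 1(b), $f$ has at most one fixed point $x_u$.

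Since $G$ decreases with $y$, the domain $I$ of $f$ is empty or an interval with left endpoint $0$. The map is continuous and increasing on $I$, and the zero $t_*$ is simple in the interior of $I$.

Suppose $x_u$ exists. For $x<x_u$, we have $G(2\tau)>0$, so $f(x)<x$. For $x\in I$ just above $x_u$, we have $G(2\tau)<0$ near the simple first zero, so $f(x)>x$. By uniqueness of the fixed point, this holds throughout $I$ to the right of $x_u$. Thus $x_u$ is repelling.

Any other sequence of iterates is strictly monotone, and either leaves $I$ or converges. If $b<d$, then $f<b$, and $I$ is closed in $(0,d)$. A nonzero limit would then be a fixed point that attracts from one side, which is impossible. If $b=d$, then $I=(0,d)$, and the possible limits are $0$ and $d$. ∎

## VI. Conclusions

We have determined the periodic orbits and the long-time behavior of the symmetric D-D pair for all RC couplings. The sufficient condition of [1] is replaced by the exact criterion (14). The bistable region found there numerically now has explicit boundaries and a unique separating orbit. A further region supports a stable phase lag between $\pi/2$ and $\pi$. It occurs only when the ratio $r$ of the two relaxation rates lies between $1$ and $2$, and it accounts for the bistability that persists at weak coupling.

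These results concern the ideal piecewise linear model. The asymmetric D-D and D-R configurations of [1] do not share one flow matrix across their conduction states, and we do not classify them here.
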